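\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\mathrm d}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Fluctuations of the spectral radius]{Fluctuations of the spectral radius for heavy-tailed Girko matrices of finite variance}
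\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $n\times n$ real or complex matrices with i.i.d.\ centered entries of variance $1/n$ and tail index $2<\alpha<8/3$. Their spectral radius is known to tend to one, and we determine its fluctuations. They have order $n^{4/\alpha-2+o(1)}$, which is polynomially larger than for light tails, and their limit is a Fr\'echet law. Once an explicit function of the moduli of the entries is subtracted, a Gumbel law appears on a scale smaller by a factor $\log n$. The proof has two steps. We first place the largest entries in a Gaussian background. The normalised characteristic polynomial is then close to a determinant of Gaussian analytic functions, whose zeros are counted exactly by a second moment. We then replace the background by the true entries, with a Lindeberg argument that needs a resolvent bound only in the Gaussian case.
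\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The model of heavy-tailed Girko matrices}

Let $\xi$ be a complex random variable with $\E\xi=0$ and $\E|\xi|^2=1$, and let $\xi_{ij}$ be independent copies of it. We study the spectral radius $\rho_n$ of the Girko matrix
\[
X_n=n^{-1/2}(\xi_{ij})_{1\le i,j\le n}
\]
under the assumption that
\begin{equation}\label{eq:tail}
t\mapsto\PP(|\xi|>t)\ \text{ is regularly varying with index }-\alpha,\qquad 2<\alpha<\tfrac83 .
\end{equation}
No symmetry or density is required. We set $\beta=1$ if $|\E\xi^2|=1$, which means that $\xi$ is real up to a constant phase, and $\beta=2$ otherwise.

At first order only the variance matters. The circular law holds \cite{TV10}, and $\rho_n\to1$ in probability. The latter was conjectured in \cite{BCCT} and proved by Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}.

The fluctuations of $\rho_n$ were first computed for the complex and real Ginibre ensembles \cite{Rider,RS}, where $\rho_n-1\sim\sqrt{\log n/(4n)}$, with a Gumbel correction of order $(n\log n)^{-1/2}$. The problem of finding them for other entry distributions was raised by Bordenave and Chafa\"i \cite{BC12}. When all moments are finite, Alt, Erd\H os and Kr\"uger \cite{AEK} obtained the rate $n^{-1/2+o(1)}$, and Cipolloni, Erd\H os and Xu \cite{CEX} proved the Gumbel law for complex entries. Large deviations for subgaussian entries are studied in \cite{Han}. Under \eqref{eq:tail}, we know of no published result that identifies the limiting fluctuations.

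For Hermitian matrices the corresponding problem was solved by Soshnikov \cite{Sos} and by Auffinger, Ben Arous and P\'ech\'e \cite{ABP}. For tail index below $4$, the largest eigenvalue is asymptotic to the largest entry. That mechanism is absent here. The largest entry of $X_n$ diverges, but it acts as a nilpotent perturbation, and it moves the spectrum only through very long paths in the rest of the matrix.

Our proof shares some ingredients with the method used in \cite{BCG} and, for the Elliptic Ginibre Ensemble, by Fran\c cois and Garc\'ia-Zelada \cite{FG}; see also \cite{BZ}. One normalises the characteristic polynomial outside the limiting support and treats it as a random holomorphic function. An exact second moment controls its size, and path counting identifies its Gaussian limit. In \cite{BCG,FG} the limit does not vanish, which rules out outliers. For heavy-tailed matrices with self-normalised rows, the characteristic polynomial and the first order of the spectral radius are treated in \cite{FHH,HL}. We also use a normalised characteristic polynomial and an exact second moment, but at a vanishing distance from the unit circle, where zeros do appear, and we count them.

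\subsection{Main result}

Let $a_1\ge a_2\ge\dots\ge a_{n^2}$ be the numbers $|\xi_{ij}|^2/n^2$ in decreasing order. Choose $t_n=n^{2/\alpha+o(1)}$ such that $n^2\PP(|\xi|>t_n)\to1$. We use the following classical facts on extremes and stable limits \cite{Resnick}. The points $n^2a_k/t_n^2$ converge to a Poisson process whose intensity gives mass $y^{-\alpha/2}$ to $(y,\infty)$, and
\begin{equation}\label{eq:tight}
\frac{a_1}{a_1-a_2},\qquad \frac1{a_1^2}\sum_ka_k^2,\qquad \frac1{a_1}\Big(\sum_ka_k-1\Big)\qquad\text{are tight.}
\end{equation}
For $x\in\R$, define
\[
\Theta_n(x)=a_1\bigg(\log\frac1{a_1}-\log\log\frac1{a_1}+x-\sum_{k=2}^{n^2}\log\Big(1-\frac{a_k}{a_1}\Big)\bigg).
\]
This makes sense when $a_2<a_1<1$, an event whose probability tends to one.

\begin{theorem}[Extreme eigenvalues]\label{th:main}
Assume \eqref{eq:tail}. Let $N_n(x)$ be the number of eigenvalues $\lambda$ of $X_n$ such that $|\lambda|^2>\Theta_n(x)$. For every $x\in\R$,
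\[
\frac\beta2N_n(x)\xrightarrow[n\to\infty]{\mathrm{law}}\mathrm{Poisson}\Big(\frac\beta2e^{-x}\Big).
\]
For every fixed $k$, the conditional law given $(a_1,\dots,a_k)$ converges in probability to the same limit.
\end{theorem}

Here is the idea behind $\Theta_n$. Write $X_n=Y+M$, where $M$ contains the $m$ largest entries. The normalised characteristic polynomial $\det(1-\zeta X_n)/\det(1-\zeta Y)$ is an $m\times m$ determinant. Up to a rescaling of $\zeta$, it behaves like
\[
\det\Big(1-D\sum_{k\ge1}G_k\zeta^k\Big),\qquad D=\mathrm{diag}(\sqrt{a_1},\dots,\sqrt{a_m}),
\]
with independent Ginibre matrices $G_k$. We show in Lemma~\ref{lem:deflation} that the radial intensity of the zeros of this function is an explicit reweighting of the law of $\sum_ka_k\mathcal E_k$, where the $\mathcal E_k$ are independent standard exponential variables. The tail of this sum at $u$ is close to $e^{-u/a_1}\prod_{k\ge2}(1-a_k/a_1)^{-1}$.

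\begin{corollary}[Gumbel law with random centering]\label{cor:gumbel}
For every $x\in\R$,
\[
\PP\bigg(\frac{\rho_n^2-\Theta_n(0)}{a_1}\le x\bigg)\longrightarrow\exp\Big(-\frac\beta2e^{-x}\Big).
\]
\end{corollary}

\begin{proof}
The event on the left is $\{N_n(x)=0\}$.
\end{proof}

The centering $\Theta_n(0)$ fluctuates more than the Gumbel term. With a deterministic normalisation one therefore sees another law.

\begin{theorem}[Fr\'echet fluctuations]\label{th:frechet}
Assume \eqref{eq:tail}. Then
\[
\rho_n-1=(1+o_\PP(1))\Big(1-\frac2\alpha\Big)\frac{\log n}{n^2}\max_{i,j\le n}|\xi_{ij}|^2 .
\]
Consequently, for every $y>0$,
\[
\PP\bigg(\rho_n\le1+\Big(1-\frac2\alpha\Big)\frac{t_n^2\log n}{n^2}\,y\bigg)\longrightarrow\exp(-y^{-\alpha/2}).
\]
\end{theorem}

\subsection{Open questions and comments}

\subsubsection{Origin of the tools}
Tao \cite{Tao} observed that a low-rank perturbation of large norm can create outliers given by the zeros of a Gaussian power series; see also Bordenave and Capitaine \cite{BC16}. These results are the closest to our first step. They concern a fixed distance from the spectrum, whereas here the distance tends to zero, the rank grows, and the whole circle is examined at once.

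Zeros of matrix-valued Gaussian power series were studied by Krishnapur \cite{Kri}. Removing a zero with a Blaschke factor is an idea of Peres and Vir\'ag \cite{PV}. Our path counting follows the reduction to diagrams in \cite{FS}, and the comparison of Gaussian fields through entrywise covariance errors is modelled on \cite{CCK}. The second step is a form of Lindeberg's method \cite{Cha,TV15}, with the Bernoulli interpolation of \cite{KY}.

\subsubsection{The endpoints}
We do not treat $\alpha=8/3$. There $a_1=n^{-1/2+o(1)}$ reaches the width of the Ginibre edge, and the powers of a Gaussian matrix that we need are no longer almost orthogonal. We do not treat $\alpha=2$ either, since no exponent $p$ then satisfies \eqref{eq:param}.

\subsubsection{Elliptic matrices}
It is natural to ask for a version of Theorem~\ref{th:main} in which $\xi_{ij}$ and $\xi_{ji}$ are correlated, as in \cite{FG}. The answer should depend on whether these two entries can be large together.

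\section{Proof of Theorem \ref{th:main}}

We write $\|\cdot\|$ for the Euclidean and Hilbert--Schmidt norms, and $e_i$ for the coordinate vectors. The notation $U\prec V$ means that $\PP(|U|>n^cV)\le n^{-C}$ for all $c,C>0$ and all large $n$.

Put $\gamma=2-4/\alpha\in(0,1/2)$. We fix $x\in\R$, a constant $B\ge2$, and $p,\theta$ such that
\begin{equation}\label{eq:param}
\alpha<p<\min\Big(3,\frac{2\alpha}{4-\alpha}\Big),\qquad 0<3p\theta<\frac p\alpha-1 .
\end{equation}
We then take $\kappa>0$ small in terms of $\alpha,p,\theta,B$. The number of large entries will be $m=n^{\kappa+o(1)}$. A given power of $m$ is thus negligible against a given positive power of $n$, as long as the exponents do not depend on $\kappa$. We use this finitely many times.

\begin{definition}[Admissible perturbation]
Take $2m$ distinct indices forming $I=(i_1,\dots,i_m)$ and $J=(j_1,\dots,j_m)$, a matrix $D=\mathrm{diag}(d_1,\dots,d_m)$ and a number $s$, with $D$ and $s$ real if $\beta=1$. Assume that the numbers $b_k=|d_k|^2$ are positive and nonincreasing, and put $\delta=\sum_kb_k$. Let $E_I,E_J$ have columns $e_{i_k},e_{j_k}$, and let $\be=n^{-1/2}(1,\dots,1)^T$. The sequence of deterministic matrices
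\[
A=\sqrt n\,E_IDE_J^T+s\,\be\be^T
\]
is \emph{admissible} if $m=n^{\kappa+o(1)}$, $b_1=n^{-\gamma+o(1)}$, $|s|\le n^{-1/2}$ and
\[
b_2\le(1-1/B)b_1,\qquad\sum_kb_k^2\le B^2b_1^2,\qquad\delta\ge b_1\log^3n .
\]
\end{definition}

Given such a sequence, set $L=\log(1/b_1)$ and
\[
u_y=b_1\Big(L-\log L+y-\sum_{k=2}^m\log(1-b_k/b_1)\Big),\qquad r=\sqrt{1+u_x}.
\]
Since $-b_1\sum_{k\ge2}\log(1-b_k/b_1)=\delta+O(b_1)$, we have, for bounded $y$,
\begin{equation}\label{eq:scales}
u_y-\delta\sim b_1L=o(\delta),\qquad \delta\le mb_1\to0 .
\end{equation}

For an $n\times n$ matrix $X$, let $Z(X)$ be the number of its eigenvalues of modulus larger than $r$. Fix an $n^{-10}$-net of the circle $|z|=r$ with at most $n^{11}$ points. Let $|\cdot|_q$ be the $\ell^q$ norm on this net, where $q\ge4$ is an even integer. With $G(z)=(z-X)^{-1}$, define
\[
\cN(X)=\frac1\sigma\Big(\frac1{n^2}\sum_{a,b=1}^n|G_{ab}|_q^p\Big)^{1/p},\qquad \sigma=m^{3\theta}\sigma_0,\quad\sigma_0=(nb_1)^{-1/2},
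\]
and $\cN(X)=\infty$ if an eigenvalue lies on the net.

The first step treats a Gaussian background. Let $W$ have i.i.d.\ entries distributed as $g/\sqrt n$, where $g$ is a centered Gaussian variable with $\E|g|^2=1$ whose law may depend on $n$. We assume that $g$ is real if $\beta=1$, and that $\limsup_n|\E g^2|<1$ if $\beta=2$.

\begin{theorem}[Gaussian background]\label{th:gauss}
If $A$ is admissible and the constant $q$ is large enough, then $\PP(\cN(A+W)\le1)\to1$, and $\frac\beta2Z(A+W)$ converges in law to $\mathrm{Poisson}(\frac\beta2e^{-x})$.
\end{theorem}

The second step changes the background. Put
\[
\varepsilon=\sigma n^{2/p-1/2}=m^{3\theta}n^{2/p-2/\alpha+o(1)}\le m^{-3}.
\]

\begin{theorem}[Replacement]\label{th:replace}
There are $c,C>0$, depending only on $p$ and $q$, such that the following hold for large $n$.
\begin{itemize}
\item[(a)] If $\cN(X)\le4$ and $\varepsilon|w|\le c$, then adding $w/\sqrt n$ to one entry of $X$ leaves $Z$ unchanged and changes $\cN$ by at most $C\varepsilon|w|$.
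\item[(b)] Let $Y$ have i.i.d.\ entries distributed as $y/\sqrt n$, where $\E y=0$, $\E|y|^2=1$ and $\E y^2=\E g^2$. For every set of integers $\cI$,
\begin{multline*}
\PP\big(\cN(A+Y)\le2,\ Z(A+Y)\in\cI\big)\\
\ge\PP\big(\cN(A+W)\le1,\ Z(A+W)\in\cI\big)-C\varepsilon^p\E|y|^p-Cn^2e^{-c/\varepsilon^2}.
\end{multline*}
\end{itemize}
\end{theorem}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:main}]
If $\beta=1$, we may assume that $\xi$ is real. Let $t=n^{(2-\kappa)/\alpha}$, and let $\xi_{i_kj_k}$, $1\le k\le m$, be the entries of modulus larger than $t$, ordered by decreasing modulus. Let $\hat\xi$ have the law of $\xi$ given $|\xi|\le t$. Denote its mean by $\mu$ and its variance by $v$, so that $v\to1$. By Karamata's theorem,
\begin{equation}\label{eq:karamata}
|\mu|\le t^{1-\alpha+o(1)}=o(1/n),\qquad \E|\hat\xi|^l=t^{l-\alpha+o(1)}\quad\text{for }l>\alpha .
\end{equation}
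Put $d_k=\xi_{i_kj_k}/(n\sqrt v)$ and $s=\mu\sqrt{n/v}$. Then $b_k=a_k/v$.

The number $m$ is binomial with mean $n^{\kappa+o(1)}$. With probability tending to one, the $2m$ indices are distinct and $\delta\ge mt^2/(n^2v)=n^{\kappa(1-2/\alpha)+o(1)}b_1$. By \eqref{eq:tight}, the perturbation $A$ is therefore admissible outside an event whose limiting probability is arbitrarily small when $B$ is large. We condition on the positions and values of the large entries, and assume that $A$ is admissible.

The other entries are independent copies of $\hat\xi$. Complete them by independent copies at the positions $(i_k,j_k)$, to get an array $(\hat\xi_{ij})$, and put $Y_{ij}=(\hat\xi_{ij}-\mu)/\sqrt{nv}$. For $y=(\hat\xi-\mu)/\sqrt v$, we have $\E y^2\to\E\xi^2$ and, by \eqref{eq:param} and \eqref{eq:karamata},
\[
\varepsilon^p\E|y|^p\le n^{\kappa(3p\theta-p/\alpha+1)+o(1)}\longrightarrow0 .
\]
Apply Theorem~\ref{th:replace}(b) to each singleton $\cI$. By Theorem~\ref{th:gauss}, the limits of the lower bounds sum to one. Hence $Z(A+Y)$ has the same limit law as $Z(A+W)$, and $\PP(\cN(A+Y)\le2)\to1$.

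The matrix $X_n/\sqrt v$ is obtained from $A+Y$ by subtracting $\hat\xi_{i_kj_k}/\sqrt{nv}$ at $m$ positions. By Chebyshev's inequality, $\max_k|\hat\xi_{i_kj_k}|\le m$ with probability $1-O(1/m)$. Since $\varepsilon\le m^{-3}$, we can apply Theorem~\ref{th:replace}(a) $m$ times. Thus $Z(X_n/\sqrt v)=Z(A+Y)$ with probability tending to one.

This proves the Poisson limit for the threshold $v(1+u_x)$, which we now compare with $\Theta_n(x)$. The conditional mean of $\sum_{k>m}a_k$ is $v+O(m/n^2)$. Its conditional variance, and the conditional mean of $\sum_{k>m}a_k^2$, are at most
\[
n^{-2}\E|\hat\xi|^4=a_1^2\,n^{-\kappa(4/\alpha-1)+o(1)}.
\]
It follows that $-a_1\sum_{k>m}\log(1-a_k/a_1)=v+o_\PP(a_1)$, and so $\Theta_n(x)=v(1+u_x)+o_\PP(a_1)$. The counts are monotone in $x$ and the limit law is continuous in $x$, so $N_n(x)$ has the same conditional limit. We finally let $B\to\infty$. When $m\ge k$, the conditioning determines $a_1,\dots,a_k$, which gives the last assertion.
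\end{proof}

\subsection{Gaussian background: Proof of Theorem \ref{th:gauss}}

There are three parts. We first show that the iterates of a coordinate vector under a Gaussian matrix are almost orthonormal. We then study the zeros of a determinant of Gaussian analytic functions. Finally we compare this determinant with the normalised characteristic polynomial.

\subsubsection{Powers of a Gaussian matrix}

\begin{lemma}[Almost orthogonality]\label{lem:wick}
Let $V=(c_ag_{ab})$ be a square matrix, where $\sum_a|c_a|^2=1$ and the $g_{ab}$ are i.i.d.\ centered Gaussian variables in $\C$ with $\E|g_{11}|^2=1$. Put $\eta=(\sum_a|c_a|^4)^{1/2}$ and $\tau=\E[g_{11}^2]\sum_ac_a^2$. Let $\nu\ge2$ be even, and let $K\ge1$ be an integer with $16\nu K\eta\le1$. Let $P,Q$ be polynomials of degree at most $K$ whose coefficients $P_k,Q_k$ have modulus at most one. Then both
\[
(Q(V)e_j)^*P(V)e_i-1_{i=j}\sum_kP_k\overline{Q_k}\quad\text{and}\quad(Q(V)e_j)^TP(V)e_i-1_{i=j}\sum_kP_kQ_k\tau^k
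\]
have $L^\nu$ norm at most $C_\nu K\sqrt{K\eta}$.
\end{lemma}

\begin{proof}
View $V_{ab}$ as an edge with tail $b$ and head $a$. The product of $V^ke_i$ and $V^{k'}e_j$ is a sum over two paths, of lengths $k$ and $k'$, which start at the \emph{roots} $i$ and $j$ and have the same endpoint. The $\nu$-th absolute moment involves $\nu$ such factors. Wick's formula expresses it as a sum over the lengths and over the pairings of all edges. Each pairing identifies the heads, and the tails, of paired edges.

Call a factor a \emph{ladder} if its two paths have the same length and are paired with each other step by step. The subtracted term is exactly the contribution of a ladder. By inclusion--exclusion, only pairings without ladders remain.

Call a class of identified vertices \emph{heavy} if it contains a root or if at least two pairs of edges enter it, and \emph{light} otherwise. After summing over its label, a light class contributes at most $\sum_a|c_a|^2=1$. A heavy class entered by $d$ pairs contributes at most $\eta^d$. So a pairing in which $h$ pairs enter heavy classes contributes at most $\eta^h$ in modulus.

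Suppose that no edge of a given factor enters a heavy class. Following its two paths backwards from their endpoint shows that it is a ladder. Hence $2h\ge\nu$.

Now cut all paths at their heavy vertices. At a light class which is not an endpoint, the two entering edges are paired, and so are the two leaving edges. The pairing therefore matches whole segments, step by step. Each segment ends at a heavy vertex or at the end of a path, so the number $2l$ of segments satisfies $l\le h+\nu$.

The lengths of the paths and the pairing are determined by three data: the number of segments in each path, the matching of the segments, and the $l$ common lengths, whose sum is at most $\nu K$. The number of choices is at most
\[
4^{l+\nu}\,(2l-1)!!\,\frac{(\nu K)^l}{l!}\le4^\nu(8\nu K)^l .
\]
The moment is thus at most $2\cdot4^\nu\sum_{h\ge\nu/2}(8\nu K)^{h+\nu}\eta^h\le C_\nu K^\nu(K\eta)^{\nu/2}$.
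\end{proof}

\begin{lemma}[Resolvent of $W$]\label{lem:resolvent}
Let $K=\lceil\delta^{-1}\log^2n\rceil$ and $R_K(\zeta)=\sum_{k<K}\zeta^kW^k$. With probability $1-O(n^{-C})$ for every $C$, the matrix $R(\zeta)=(1-\zeta W)^{-1}$ exists for all $|\zeta|\le1/r$ and satisfies $\|R-R_K\|\le n^{-10}$. Uniformly for $|\zeta|,|\zeta'|\le1/r$, and with $\tau=\E g^2$,
\begin{equation}\label{eq:gram}
\Big|(R(\zeta')e_j)^*R(\zeta)e_i-\frac{1_{i=j}}{1-\zeta\overline{\zeta'}}\Big|+\Big|(R(\zeta')e_j)^TR(\zeta)e_i-\frac{1_{i=j}}{1-\tau\zeta\zeta'}\Big|\prec\frac{m^{-11}}\delta .
\end{equation}
Moreover, for deterministic real unit vectors $f,f'$,
\begin{equation}\label{eq:iso}
|f^TR(\zeta)f'|\prec|f^Tf'|+(n\delta)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:wick} applies to $W$ for every fixed $\nu$, because $\eta=n^{-1/2}$ and $K\eta\le n^{\gamma-1/2+o(1)}$. This is where $\alpha<8/3$ is used. It gives $\|W^k\|^2\prec nK$ for $k\le K$. Since $r^{-K}\le e^{-c\log^2n}$ and $R=(1-\zeta^KW^K)^{-1}R_K$, the first claim follows. The same lemma, applied to $R_K$, gives \eqref{eq:gram}. All derivatives in $\zeta$ are polynomially bounded, so a union bound over a net makes the estimates uniform.

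The law of $W$ is invariant under orthogonal conjugation, so it suffices to prove \eqref{eq:iso} for $R_{21}$ and $R_{11}$. Conjugating by a Haar orthogonal matrix that fixes $e_1$ gives $|R_{21}|\prec\|Re_1\|/\sqrt n\prec(n\delta)^{-1/2}$. Next, let $R^{(1)}$ be the analogue of $R$ for the matrix with its first row and column removed. Schur's formula gives
\[
1/R_{11}=1-\zeta W_{11}-\zeta^2\sum_{a,b\ne1}W_{1a}R^{(1)}_{ab}W_{b1}.
\]
By independence and \eqref{eq:gram} for this minor, the sum is $\prec\|R^{(1)}\|/n\prec(n\delta)^{-1/2}$. Hence $|R_{11}|\prec1$.
\end{proof}

\subsubsection{Zeros of the Gaussian determinant}

Let $G_1,G_2,\dots$ be independent $m\times m$ matrices with i.i.d.\ standard complex Gaussian entries. For $\zeta$ in the unit disk $\D$, set
\[
\cG(\zeta)=\sum_{k\ge1}G_k\zeta^k,\qquad\cF(\zeta)=D^{-1}-\cG(\zeta),\qquad\Delta_D(\zeta)=\det(1-D\cG(\zeta)).
\]
The entries of $\cG(\zeta)$ have variance $1/u(\zeta)$, where $u(\zeta)=|\zeta|^{-2}-1$. Note that $|\zeta|<1/r$ means $u(\zeta)>u_x$. Let $\mathcal Z_D$ be the zero set of $\Delta_D$.

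In the next two lemmas $D$ is any invertible matrix, the $b_k$ are the eigenvalues of $D^*D$, and $\delta=\sum_kb_k$. By unitary invariance, the law of $\Delta_D$ depends only on the $b_k$.

\begin{lemma}[Second and fourth moments]\label{lem:moments}
If $u=u(\zeta)>\delta$, then
\[
\frac u{u-\delta}\int_0^\infty\exp\Big(-y-\frac{y^2\sum_kb_k^2}{2(u-\delta)^2}\Big)\dd y\le\E|\Delta_D(\zeta)|^2\le\frac u{u-\delta},
\qquad\E|\Delta_D(\zeta)|^4\le2\Big(\frac u{u-\delta}\Big)^4 .
\]
\end{lemma}

\begin{proof}
Take $D$ diagonal. The principal minors of $G_1$ are orthogonal, and those of size $k$ have second moment $k!$. With $\mathsf e_k$ the elementary symmetric polynomials, we get
\[
\E|\Delta_D(\zeta)|^2=\sum_kk!\,\mathsf e_k(b)u^{-k}=\int_0^\infty e^{-y}\prod_k\Big(1+\frac{yb_k}u\Big)\dd y .
\]
The first two bounds follow from $e^{w-w^2/2}\le1+w\le e^w$ for $w\ge0$.

For the fourth moment we use the Schur polynomials $s_\lambda$. They satisfy
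\[
\E\big[s_\lambda(DG_1)\overline{s_\mu(DG_1)}\big]=1_{\lambda=\mu}\,h_\lambda\,s_\lambda(b),
\]
where $h_\lambda$ is the product of the hook lengths \cite{FR}. By the dual Cauchy identity,
\[
\det(1-M)^2=\sum_{k\ge l\ge0}(-1)^{k+l}(k-l+1)s_{\lambda}(M),
\]
where $\lambda$ has two columns, of lengths $k$ and $l$. For this shape, $h_\lambda=(k+1)!\,l!/(k-l+1)$ and $s_\lambda(b)\le\mathsf e_k(b)\mathsf e_l(b)\le\delta^{k+l}/(k!\,l!)$. The fourth moment is therefore at most $\sum_{k,l\ge0}(k+1)^2(\delta/u)^{k+l}\le2(1-\delta/u)^{-4}$.
\end{proof}

The next lemma shows that removing one zero leaves a function of the same kind, weighted by its squared modulus.

\begin{lemma}[Removal of a zero]\label{lem:deflation}
Let $\mathbf g$ be a standard Gaussian vector in $\C^m$, and put $\Sigma=\|D\mathbf g\|^2$ and $\bv=D\mathbf g/\sqrt\Sigma$. Let $\zeta_*$ satisfy $u(\zeta_*)=\Sigma$ and have an independent uniform argument. Put $\tilde D=(1-\bv\bv^*+\zeta_*\bv\bv^*)D$. The zeros of $\Delta_D$ are almost surely simple and, for every measurable $\Psi\ge0$,
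\[
\E\sum_{\zeta\in\mathcal Z_D}\Psi(\zeta,\mathcal Z_D\setminus\{\zeta\})=\E\Big[\frac{1+\Sigma}\Sigma\,|\Delta_{\tilde D}(\zeta_*)|^2\,\Psi(\zeta_*,\mathcal Z_{\tilde D})\Big],
\]
where on the right $\cG$ is independent of $(\mathbf g,\zeta_*)$.
\end{lemma}

\begin{proof}
We recall the Kac--Rice formula \cite[Chapter 6]{AW}. Let $f$ be a smooth Gaussian map between spaces of equal dimension, such that each $f(t)$ has a density $p_t$. Then the zeros of $f$ are almost surely nondegenerate, and
\[
\E\sum_{f(t)=0}\Psi(t,f)=\int p_t(0)\,\E\big[|\det\nolimits_\R f'(t)|\,\Psi(t,f)\bigm|f(t)=0\big]\dd t .
\]
We apply it, in charts, to the equation $\cF(\zeta)\bv=0$ on $(\D\setminus\{0\})\times\C\mathrm P^{m-1}$. For a unit vector $\bv$ and $u=u(\zeta)$, the density at zero is $(u/\pi)^me^{-u\|D^{-1}\bv\|^2}$. At a solution, the Jacobian is the squared modulus of the determinant formed by $\cF'(\zeta)\bv$ and $\cF(\zeta)|_{\bv^\perp}$. This equals $|(\det\cF)'(\zeta)|^2$. In particular the zeros are simple, and each gives exactly one solution.

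Let $\varphi(z)=(\zeta-z)/(1-\bar\zeta z)$. Multiplication by $\varphi$ maps the Hardy space $H^2$ isometrically onto the subspace of functions vanishing at $\zeta$. Hence a power series with i.i.d.\ standard complex Gaussian coefficients, conditioned to vanish at $\zeta$, is $\varphi$ times a series of the same law. Each coordinate of $\cF\bv$ is such a series conditioned on its value at $0$, and $\cF|_{\bv^\perp}$ is independent of $\cF\bv$. Thus, given $\cF(\zeta)\bv=0$,
\[
\cF\overset{\mathrm{law}}=(\tilde D^{-1}-\cG)(1-\bv\bv^*+\varphi\,\bv\bv^*),\qquad\tilde D=(1-\bv\bv^*+\zeta\bv\bv^*)D .
\]
The other zeros are then those of $\Delta_{\tilde D}$, and the Jacobian is
\[
\frac{|\Delta_{\tilde D}(\zeta)|^2}{(1-|\zeta|^2)^2\,|\zeta|^2\,|\det D|^2}.
\]
The volume of $\C\mathrm P^{m-1}$ is $\pi^{m-1}/(m-1)!$. We change variables from $|\zeta|$ to $u$, and write $\dd\bv$ for the uniform probability. The weight of $|\Delta_{\tilde D}(\zeta)|^2\Psi$ becomes
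\[
\frac{1+u}u\cdot\frac{u^{m-1}e^{-u\|D^{-1}\bv\|^2}}{(m-1)!\,|\det D|^2}\,\dd u\,\dd\bv\cdot\frac{\dd\arg\zeta}{2\pi}.
\]
The middle factor is the law of $D\mathbf g$ in polar coordinates.
\end{proof}

We return to an admissible $D$. A \emph{sector of width} $\omega$ is a closed sector of the disk $|\zeta|\le1/r$ with angle $2\pi\omega$. We only consider widths $\delta\le\omega\le m^{12}\delta$.

\begin{proposition}[Zeros in a sector]\label{prop:sector}
The number $Z_S$ of zeros of $\Delta_D$ in a sector $S$ of width $\omega$ satisfies
\[
\PP(Z_S=1)=(1+o(1))\,\omega e^{-x},\qquad\PP(Z_S\ge2)=o(\omega).
\]
\end{proposition}

\begin{proof}
Let $\mathsf n_D(u)$ be the expected number of zeros with $u(\zeta)>u$. We have
\[
\tilde D^*\tilde D=D^*D-(1-|\zeta_*|^2)D^*\bv\bv^*D .
\]
Its ordered eigenvalues are therefore at most the $b_k$, and their sum is at least $\delta-b_1$. By Lemmas~\ref{lem:moments} and~\ref{lem:deflation},
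\begin{equation}\label{eq:upper}
\mathsf n_D(u)\le\E\Big[\frac{1+\Sigma}{\Sigma-\delta};\Sigma>u\Big]\le\frac{1+u}{u-\delta}\,\PP(\Sigma>u)\qquad\text{for }u>\delta .
\end{equation}
The first inequality is an asymptotic equivalence when $(u-\delta)/b_1\to\infty$.

In law, $\Sigma=b_1\mathcal E_1+\Sigma'$ with $\Sigma'=\sum_{k\ge2}b_k\mathcal E_k$. The density of $\Sigma$ at $u$ is thus
\[
b_1^{-1}e^{-u/b_1}\prod_{k\ge2}(1-b_k/b_1)^{-1}\ \widehat\PP(\Sigma'<u),
\]
where $\widehat\PP$ is the law tilted by $e^{\Sigma'/b_1}$. Under $\widehat\PP$, the terms of $\Sigma'$ are independent exponential variables with means $b_k/(1-b_k/b_1)$. So $\Sigma'$ has mean $\delta+O(b_1)$ and variance $O(b_1^2)$. If we write $\Sigma=u_y$, the variable $y$ then has density $b_1Le^{-y}\widehat\PP(\Sigma'<u_y)$, and the last factor tends to one. With \eqref{eq:scales} and dominated convergence, this gives
\begin{equation}\label{eq:intensity}
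\mathsf n_D(u_y)\to e^{-y}\ \text{ for fixed }y,\qquad\mathsf n_D(u_y)\le Ce^{-y}\ \text{ for all }y\ge x-2 .
\end{equation}
By rotation invariance, $\E Z_S=(1+o(1))\omega e^{-x}$.

The last bound in \eqref{eq:upper} is nondecreasing in each $b_k$. Hence, given $\tilde D$, the set $\mathcal Z_{\tilde D}$ meets $S$ with probability at most $C\omega$. Lemma~\ref{lem:deflation}, the Cauchy--Schwarz inequality and the fourth moment bound now give
\[
\E[Z_S;Z_S\ge2]\le C\omega^{3/2}\,\E\Big[\frac{1+\Sigma}{\Sigma-\delta}\cdot\frac\Sigma{\Sigma-\delta};\Sigma>u_x\Big]\le Cm\,\omega^{3/2}.
\]
This is $o(\omega)$, because $\omega\le m^{13}b_1$.
\end{proof}

To transfer these zeros to other models, we need $\cF$ to be well invertible on the boundaries of the sectors. Put $\Lambda=\delta/\sqrt{b_1}$.

\begin{proposition}[Control of the inverse]\label{prop:inverse}
Let $S$ be a sector of width $\omega$.
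\begin{itemize}
\item[(a)] We have $\sup_{\partial S}\|\cF^{-1}\|\le m^\theta\Lambda$ with probability $1-o(\omega)$.
\item[(b)] If the $G_k$ have standard real Gaussian entries instead, then with probability $1-o(1)$ the matrix $\cF$ is invertible on $S$ and $\sup_S\|\cF^{-1}\|\le m^\theta\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $M=D\cG(\zeta)$ and $U_K=\sum_{k<K}M^kD$. If $\|M^K\|\le1/2$, then $\cF$ is invertible and $\|\cF^{-1}\|\le2\|U_K\|$. In both the real and the complex case, $M=\sqrt{\delta/u(\zeta)}\,V$, where $V$ is as in Lemma~\ref{lem:wick} with $\eta\le Bb_1/\delta$. If $u(\zeta)\ge\delta$ and $K\le\delta/(16\nu Bb_1)$, that lemma gives
\begin{equation}\label{eq:neumann}
\E\|M^K\|^2\le CmK\Big(\frac\delta{u(\zeta)}\Big)^K,\qquad\E\|U_K\|^{2\nu}\le C_\nu(\delta K)^\nu\le C_\nu\Lambda^{2\nu}.
\end{equation}
The functions under these expectations are subharmonic in $\zeta$.

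\emph{The region $u\ge2\delta$.} Take $K=\lceil\log^2n\rceil$, for which every fixed $\nu$ is allowed. The suprema of our two functions on $\{u\ge2\delta\}$ are at most $C\delta^{-2}$ times their integrals over $\{u\ge3\delta/2\}$. By Markov's inequality with $\nu$ large, $\|\cF^{-1}\|\le m^\theta\Lambda$ on $\{u\ge2\delta\}$ with probability $1-O(n^{-10})$.

\emph{Proof of (b).} The $(b_1/4)$-neighbourhood of $S\cap\{u\le2\delta\}$ lies in $\{u\ge u_{x-1}\}$ and has area $O(m^{14}b_1^2)$. Fix an even $\nu>7/\theta$ and take $K=\lfloor\delta/(16\nu Bb_1)\rfloor$. By \eqref{eq:scales}, \eqref{eq:neumann} and subharmonicity, the suprema on $S\cap\{u\le2\delta\}$ satisfy
\[
\E\sup\|M^K\|^2\le Cm^{16}b_1^{1/(20\nu B)}\to0,\qquad\E\sup\|U_K\|^{2\nu}\le Cm^{14}\Lambda^{2\nu}.
\]
Markov's inequality gives (b).

\emph{Proof of (a).} We add one large entry. Let $D^+=\mathrm{diag}(D,d)$ with $d^2=b_1/2$, and add an independent row and column to $\cG$. For fixed $\zeta$, Schur's formula gives
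\[
\Delta_{D^+}(\zeta)=\Delta_D(\zeta)(1-h),\qquad h=d\,(g_0+\mathbf g_1^T\cF(\zeta)^{-1}\mathbf g_2),
\]
where $g_0$ and the coordinates of $\mathbf g_1,\mathbf g_2$ are independent complex Gaussian variables of variance $1/u(\zeta)$.

Condition on $\cF$. The law of $h$ is rotation invariant, so $\E\log|1-h|=\E\log^+|h|$. Moreover, $h$ is a Gaussian polynomial of degree two whose $L^2$ norm is at least $d\|\cF^{-1}\|/u(\zeta)$. By the Paley--Zygmund inequality, $|h|$ exceeds half of this norm with probability bounded below. Since $\E\log|\Delta_D(\zeta)|\ge0$ by Jensen's formula, the function
\[
\psi(\zeta)=\log^+\frac{\|\cF(\zeta)^{-1}\|}{10\Lambda}
\]
satisfies $\E\psi(\zeta)\le C\,\E\log|\Delta_{D^+}(\zeta)|$ whenever $u(\zeta)\le3\delta$.

After reordering, $D^+$ is admissible with $B+1$ in place of $B$, and its levels are $u_{y+\log2}$. So Jensen's formula and \eqref{eq:intensity} give, for $u(\zeta)=u_y\le3\delta$ and $y\ge x-1$,
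\[
\E\psi(\zeta)\le C\int_{u_y}^\infty\frac{\mathsf n_{D^+}(u)}{2(1+u)}\,\dd u\le Cb_1e^{-y}.
\]
Let $\ell=b_1(\log n)^{-1/4}$, and let $\Omega$ be the $\ell$-neighbourhood of $\partial S\cap\{u\le2\delta\}$. Integration gives $\E\int_\Omega\psi\le C\omega b_1^2$. By \eqref{eq:intensity} and rotation invariance, the expected number of zeros in $\Omega$ is $o(\omega)+O(\ell)=o(\omega)$. If there is none, then $\psi$ is subharmonic on $\Omega$, and
\[
\sup_{\partial S\cap\{u\le2\delta\}}\psi\le\frac1{\pi\ell^2}\int_\Omega\psi .
\]
The right side has expectation $O(\omega\sqrt{\log n})$. It therefore exceeds $\frac\theta2\log m$ with probability $o(\omega)$.
\end{proof}

\subsubsection{Comparison of Gaussian analytic functions}

We use the following stability property. Suppose that a holomorphic matrix function $F$ satisfies $\|F^{-1}\|\le H$ on the boundary of a sector. A holomorphic perturbation of operator norm at most $1/(2H)$ on the boundary then at most doubles this bound. It also preserves the number of zeros of $\det F$ in the sector, by the argument principle along the linear homotopy.

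\begin{lemma}[Comparison]\label{lem:compare}
Consider at most $n$ sectors. For $i=0,1$, let $(\cG^i_S)_S$ be a centered, jointly Gaussian family of $m\times m$ matrix polynomials indexed by these sectors. Assume that the degrees and the variances of the coefficients are at most $n$. Assume also that, for all $\zeta\in S$ and $\zeta'\in S'$, the covariances between entries of $\cG^i_S(\zeta)$ and $\cG^i_{S'}(\zeta')$, with or without complex conjugation, differ between $i=0$ and $i=1$ by $O(m^{-10}/\delta)$.

Let $H^i=\max_S\sup_{\partial S}\|(D^{-1}-\cG_S^i)^{-1}\|$, and let $Z^i$ be the sum over $S$ of the number of zeros of $\det(D^{-1}-\cG^i_S)$ in $S$. Then, for every set of integers $\cI$,
\[
\PP(H^1\le m^{2\theta}\Lambda,\ Z^1\in\cI)\ge\PP(H^0\le2m^\theta\Lambda,\ Z^0\in\cI)-o(1).
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. For a family $(\cG_S)$ of polynomials, define $H$ and $Z$ as above, write $F_S=D^{-1}-\cG_S$, and set
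\[
T=\sum_S\int_{\partial S}\Big(\frac{\|F_S^{-1}\|}{m^{3\theta/2}\Lambda}\Big)^l|\dd\zeta|,\qquad\Phi=\chi(T)\,1_{Z\in\cI},
\]
where $l$ is a large constant. If $H\le2m^\theta\Lambda$, then $T\le1$.

Let $\mathrm{Lip}=1+\max_S\sup_\D\|\cG_S'\|$. At distance at most $1/(2H\,\mathrm{Lip})$ from a point where $\|F_S^{-1}\|=H$, this norm is at least $H/2$. Since $m^{3\theta/2}\Lambda\le1$, it follows that
\begin{equation}\label{eq:sup}
T\le2\quad\Longrightarrow\quad H\le Cm^{3\theta/2}\Lambda\,\mathrm{Lip}^{1/(l-1)}.
\end{equation}
Likewise, $T=\infty$ if some $\det F_S$ vanishes on $\partial S$. As $T$ is lower semicontinuous, $\Phi$ vanishes near such families. Elsewhere $Z$ is locally constant. Hence $\Phi$ is a smooth function of the coefficients.

Take $\cG^0$ and $\cG^1$ independent, and put $\cG^w=\sqrt{1-w}\,\cG^0+\sqrt w\,\cG^1$. Along this interpolation $\E\,\mathrm{Lip}^2\le n^{10}$. For $l$ large, \eqref{eq:sup} therefore gives
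\[
\E[H^2;T\le2]\le m^{4\theta}\Lambda^2,\qquad\PP(T\le2,\ H>m^{2\theta}\Lambda)\to0 .
\]
By Gaussian integration by parts, $\frac{\dd}{\dd w}\E\Phi(\cG^w)$ is half the expected Hessian of $\Phi$, contracted with the difference of the covariances. The partial derivatives of $\|F^{-1}\|^l$ of order $j\le2$ in the entries of $F$ are $O(\|F^{-1}\|^{l+j})$. Differentiating under the integral that defines $T$, we obtain
\[
\Big|\frac{\dd}{\dd w}\E\Phi(\cG^w)\Big|\le Cm^4\,\frac{m^{-10}}\delta\,\E[H^2;T\le2]\le Cm^{4\theta-5},
\]
because $\Lambda^2/\delta\le m$. Thus $\E\Phi(\cG^1)=\E\Phi(\cG^0)+o(1)$, which proves the lemma.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:gauss}]
We first ignore the term $s\be\be^T$, and put $X^\circ=W+\sqrt nE_IDE_J^T$. For $|\zeta|\le1/r$, the normalised characteristic polynomial is
\[
\frac{\det(1-\zeta X^\circ)}{\det(1-\zeta W)}=\det(1-D\cG^W(\zeta)),\qquad\cG^W(\zeta)=\sqrt n\,\zeta E_J^TR(\zeta)E_I .
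\]
On the event of Lemma~\ref{lem:resolvent}, its number of zeros in $|\zeta|<1/r$ is $Z(X^\circ)$.

\emph{Step 1: reduction to a Gaussian polynomial.} Let $\Gamma$ be an $n\times m$ matrix, independent of $W$, whose rows in $I$ vanish and whose other entries are independent standard real Gaussians. The law of $W$ is invariant under orthogonal conjugations that fix the coordinates in $I$. Hence $\cG^W$ has the law of $(\Gamma^T\Gamma/n)^{-1/2}\zeta\,\Gamma^TRE_I$. The difference between this function and
\[
\cG^1(\zeta)=\zeta\,\Gamma^TR_K(\zeta)E_I
\]
is $\prec m^2(n\delta)^{-1/2}$, which is negligible against $1/(m^{2\theta}\Lambda)$. By stability, it suffices to study $\cG^1$.

Given $W$, the polynomial $\cG^1$ is Gaussian with i.i.d.\ rows. Its covariances are given by \eqref{eq:gram}, except that the coordinates in $I$ are omitted. By \eqref{eq:iso}, these contribute $\prec m$. So, with probability tending to one, the following holds up to errors $O(m^{-10}/\delta)$. Distinct entries of $\cG^1$ are uncorrelated, and each entry has the kernels
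\begin{equation}\label{eq:kernels}
\frac{\zeta\overline{\zeta'}}{1-\zeta\overline{\zeta'}}\quad\text{with conjugation},\qquad\frac{\zeta\zeta'}{1-\tau\zeta\zeta'}\quad\text{without}.
\end{equation}

\emph{Step 2: counting the zeros.} Let $N_0=\lceil1/(m^{11}\delta)\rceil$. Place a \emph{short} sector of angle $m^{10}\delta$ around each multiple of $\pi/N_0$, and call the sectors between them \emph{long}. The short sectors have total width $o(1)$. Between two distinct sectors of the same kind, the first kernel in \eqref{eq:kernels} is $O(m^{-10}/\delta)$.

If $\beta=2$, the second kernel is bounded. We apply Lemma~\ref{lem:compare} conditionally on $W$, once to the long sectors and once to the short ones. We take $\cG^1_S=\cG^1$, and for the $\cG^0_S$ we take independent copies of $\cG$, truncated at degree $n$. The truncation error is $\prec e^{-cn\delta}$, so stability applies to it. By Propositions~\ref{prop:sector} and~\ref{prop:inverse}(a), $H^0\le2m^\theta\Lambda$ with probability tending to one. Moreover, $Z^0$ tends in law to $\mathrm{Poisson}(e^{-x})$ for the long sectors and to zero for the short ones. Taking singletons for $\cI$ gives the same limits for $Z^1$, and shows that $H^1\le m^{2\theta}\Lambda$ with probability tending to one.

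If $\beta=1$, we do the same with the sectors that lie above the real axis. On these, the second kernel is $O(m^{-10}/\delta)$, and the limit for the long sectors is $\mathrm{Poisson}(e^{-x}/2)$. The sectors below the axis are handled by complex conjugation. Each of the two short sectors on the axis is compared, by itself, with the real series of Proposition~\ref{prop:inverse}(b), whose kernels are exactly \eqref{eq:kernels}.

In both cases $\frac\beta2Z(X^\circ)$ has the required limit. We have also shown that the event
\[
\mathcal A=\Big\{\sup_{|\zeta|=1/r}\|(D^{-1}-\cG^W(\zeta))^{-1}\|\le2m^{2\theta}\Lambda\Big\}
\]
has probability tending to one.

\emph{Step 3: the resolvent.} We work on $\mathcal A$, with $|\zeta|=1/r$. By Woodbury's formula, $\hat R=(1-\zeta X^\circ)^{-1}$ satisfies
\[
\hat R=R+\sqrt n\,\zeta\,RE_I(D^{-1}-\cG^W)^{-1}E_J^TR .
\]
The estimate \eqref{eq:gram}, for $W$ and for $W^T$, gives $\|RE_I\|_\op+\|E_J^TR\|_\op\prec\delta^{-1/2}$ and $\|R\|^2\prec n/\delta$. Hence $\|\hat R\|\prec m^{2\theta}n\sigma_0$. The law of $X^\circ$ and the event $\mathcal A$ are invariant under orthogonal conjugations that fix the coordinates in $I\cup J$. Therefore
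\begin{equation}\label{eq:generic}
|\hat R_{ab}|\prec\|\hat R\|/n\prec m^{2\theta}\sigma_0\qquad\text{for distinct }a,b\notin I\cup J .
\end{equation}
For the other entries a cruder bound is enough. By \eqref{eq:iso}, for deterministic real unit vectors $f,f'$,
\begin{equation}\label{eq:crude}
|f^T\hat Rf'|\prec|f^Tf'|+m^3\sigma_0^{-1}\big(\|E_I^Tf\|+\sigma_0\big)\big(\|E_J^Tf'\|+\sigma_0\big).
\end{equation}
At most $5mn$ entries are not covered by \eqref{eq:generic}. They are $\prec m^3$, except for the $m^2$ entries in $I\times J$, which are $\prec m^3/\sigma_0$.

We now restore $s\be\be^T$. By \eqref{eq:crude}, the number $\be^T\hat R\be$ and all coordinates of $\hat R\be$ and $\be^T\hat R$ are $\prec m^4$. The determinant is multiplied by $1-\zeta s\,\be^T\hat R\be$, which tends to one uniformly on the circle. So $Z$ does not change. By the Sherman--Morrison formula, each entry of $\hat R$ changes by $\prec m^8n^{-1/2}\le\sigma_0$.

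The resolvent of $A+W$ at $z=1/\zeta$ is $\zeta(1-\zeta(A+W))^{-1}$. Collecting our bounds gives, on $\mathcal A$,
\[
\sum_{a,b}|G_{ab}|_q^p\prec n^{11p/q}\Big(n^2m^{2p\theta}\sigma_0^p+m^{11}(n+\sigma_0^{-p})\Big).
\]
The condition $p<2\alpha/(4-\alpha)$ says that $n\sigma_0^p$ grows like a positive power of $n$. So the first term dominates. For $q$ large, the right side is smaller than $n^2\sigma^p$ by a power of $n$. Hence $\PP(\cN(A+W)\le1)\to1$.
\end{proof}

\subsection{Replacement: Proof of Theorem \ref{th:replace}}

The point of the definition of $\cN$ is that $\cN$ itself controls its variation when one entry is changed. For a matrix $X$ with $\cN(X)\le5$, put
\[
c_i=\Big(\sum_a|G_{ai}|_q^p\Big)^{1/p},\qquad c_j'=\Big(\sum_b|G_{jb}|_q^p\Big)^{1/p},\qquad w_{ij}(X)=1+\frac{|G_{ji}|_q}\sigma+\frac{c_ic_j'}{n^{2/p}\sigma^2}.
\]
Since $\sum_ic_i^p=\sum_j(c'_j)^p=n^2\sigma^p\cN(X)^p$, we have
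\begin{equation}\label{eq:influence}
\sum_{i,j}w_{ij}^p\le Cn^2,\qquad\text{and in particular}\qquad\sigma w_{ij}/\sqrt n\le C\varepsilon .
\end{equation}
Let $\Phi(X)=\chi(\cN(X)^p)\,1_{Z(X)\in\cI}$, with $\chi$ as in the proof of Lemma~\ref{lem:compare}.

\begin{lemma}[Change of one entry]\label{lem:entry}
Let $\cN(X)\le4$, $X^h=X+he_ie_j^T$ and $w=w_{ij}(X)$. If $|h|\sigma w\le1/4$, then
\[
Z(X^h)=Z(X),\qquad|\cN(X^h)-\cN(X)|\le2|h|\sigma w,\qquad w_{ij}(X^h)\ge w/2 .
\]
Moreover, there is a polynomial $P$ of degree at most two in $(h,\bar h)$ such that
\[
|\Phi(X^h)-P(h)|\le C(|h|\sigma w)^p\qquad\text{for all }h\in\C .
\]
\end{lemma}

\begin{proof}
Let $G^h$ be the resolvent of $X^h$. We have
\begin{equation}\label{eq:SM}
\frac{\det(z-X^h)}{\det(z-X)}=1-hG_{ji},\qquad G^h_{ab}=G_{ab}+\frac{hG_{ai}G_{jb}}{1-hG_{ji}}.
\end{equation}
On the net, $|hG_{ji}|\le1/4$ and $\|G\|\le4n\sigma\le4n$. Since $|h|\le n$, the resolvent identity extends these to $\|G\|\le8n$ and $|hG_{ji}|\le1/2$ on the whole circle. Rouch\'e's theorem then gives $Z(X^h)=Z(X)$.

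The norm $|\cdot|_q$ is submultiplicative. So \eqref{eq:SM} gives
\[
\frac1\sigma\Big(\frac1{n^2}\sum_{a,b}|G^h_{ab}-G_{ab}|_q^p\Big)^{1/p}\le\frac43\,\frac{|h|c_ic_j'}{n^{2/p}\sigma}\le2|h|\sigma w ,
\]
which proves the second claim. The third follows because column $i$ and row $j$ of $G$ are simply divided by $1-hG_{ji}$.

As $q$ is even, $|f|_q^q$ is a polynomial in $(f,\bar f)$. By H\"older's inequality, the $k$-th derivative of $|f|_q^p$ at $f\ne0$ has norm at most $C|f|_q^{p-k}$ for $k\le3$. The second derivative is therefore H\"older continuous of exponent $p-2$. We sum over $(a,b)$ and use H\"older's inequality again. This shows that $\cN^p$, as a function of $G$ in the norm that defines $\cN$, has the same regularity. The constants do not depend on the dimensions.

The map $h\mapsto G^h$ is holomorphic on $|h|\sigma w\le1/4$ and bounded there by $5$ in this norm. By Cauchy's estimates, its $k$-th derivative is $O((\sigma w)^k)$ on the disk of half this radius. Let $P$ be the second order Taylor polynomial of $\Phi(X^h)$ at $h=0$. Its coefficients of degree $k$ are $O((\sigma w)^k)$, and the required bound holds when $|h|\sigma w\le1/8$. For larger $h$ it holds because $0\le\Phi\le1$ and $p>2$.
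\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:replace}]
Part (a) follows from Lemma~\ref{lem:entry} and \eqref{eq:influence}.

For (b), let $X(t)$ be the sum of $A$ and a random matrix whose entries are taken, independently, from $Y$ with probability $t$ and from $W$ otherwise. Let $X^{ij}$ be $X(t)$ with the random part of the entry $(i,j)$ deleted. Then
\[
\frac{\dd}{\dd t}\E\Phi(X(t))=\sum_{i,j}\E\Big[\Phi\Big(X^{ij}+\frac y{\sqrt n}e_ie_j^T\Big)-\Phi\Big(X^{ij}+\frac g{\sqrt n}e_ie_j^T\Big)\Big],
\]
where $y$ and $g$ are independent of $X^{ij}$. We only need a lower bound for this derivative.

Suppose first that $\cN(X^{ij})>4$. The term with $y$ is nonnegative. The term with $g$ vanishes when $\varepsilon|g|\le c$, for $c$ small. Indeed, the matrix in that term would otherwise satisfy $\cN\le2$, and part (a) would give $\cN(X^{ij})\le3$. The total contribution of this case is thus at least $-Cn^2e^{-c/\varepsilon^2}$.

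Suppose now that $\cN(X^{ij})\le4$. The polynomial $P$ of Lemma~\ref{lem:entry} has the same expectation at $y/\sqrt n$ as at $g/\sqrt n$. Since $\E|g|^p\le C\le C\E|y|^p$, the total contribution of this case is at least
\[
-C\Big(\frac\sigma{\sqrt n}\Big)^p\E|y|^p\sum_{i,j}\E\big[w_{ij}(X^{ij})^p;\ \cN(X^{ij})\le4\big].
\]
The deleted variable is independent of $X^{ij}$, and it has modulus at most $2/\sqrt n$ with probability at least $3/4$. In that case Lemma~\ref{lem:entry} gives $\cN(X(t))\le5$ and $w_{ij}(X^{ij})\le2w_{ij}(X(t))$. By \eqref{eq:influence}, the last sum is therefore at most
\[
C\,\E\Big[\sum_{i,j}w_{ij}(X(t))^p;\ \cN(X(t))\le5\Big]\le Cn^2 .
\]
Since $n^2(\sigma/\sqrt n)^p=\varepsilon^p$, integration over $t\in[0,1]$ proves (b).
\end{proof}

\section{Proof of Theorem \ref{th:frechet}}

For $k\ge2$, we have
\[
0\le-a_1\log\Big(1-\frac{a_k}{a_1}\Big)-a_k\le\frac{a_k^2}{a_1-a_2}.
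\]
Summing over $k$ and using \eqref{eq:tight} gives $-a_1\sum_{k\ge2}\log(1-a_k/a_1)=1+O_\PP(a_1)$. By Corollary~\ref{cor:gumbel},
\[
\rho_n^2=1+a_1\Big(\log\frac1{a_1}-\log\log\frac1{a_1}+O_\PP(1)\Big).
\]
Now $\log(1/a_1)=(2-4/\alpha+o_\PP(1))\log n$. Taking the square root yields
\[
\rho_n-1=(1+o_\PP(1))\Big(1-\frac2\alpha\Big)a_1\log n ,
\]
which is the first assertion. The second follows from $\PP(n^2a_1\le yt_n^2)\to\exp(-y^{-\alpha/2})$. \qed

\begin{thebibliography}{BCCT18}

\bibitem[AEK21]{AEK} J. Alt, L. Erd\H os and T. Kr\"uger, \emph{Spectral radius of random matrices with independent entries}, Probab. Math. Phys. 2 (2021).

\bibitem[ABP09]{ABP} A. Auffinger, G. Ben Arous and S. P\'ech\'e, \emph{Poisson convergence for the largest eigenvalues of heavy tailed random matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009).

\bibitem[AW09]{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

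\bibitem[BZ20]{BZ} A. Basak and O. Zeitouni, \emph{Outliers of random perturbations of Toeplitz matrices with finite symbols}, Probab. Theory Related Fields 178 (2020).

\bibitem[BC16]{BC16} C. Bordenave and M. Capitaine, \emph{Outlier eigenvalues for deformed i.i.d.\ random matrices}, Comm. Pure Appl. Math. 69 (2016).

\bibitem[BCCT18]{BCCT} C. Bordenave, P. Caputo, D. Chafa\"i and K. Tikhomirov, \emph{On the spectral radius of a random matrix: an upper bound without fourth moment}, Ann. Probab. 46 (2018).

\bibitem[BC12]{BC12} C. Bordenave and D. Chafa\"i, \emph{Around the circular law}, Probab. Surv. 9 (2012).

\bibitem[BCG22]{BCG} C. Bordenave, D. Chafa\"i and D. Garc\'ia-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields 182 (2022).

\bibitem[Cha06]{Cha} S. Chatterjee, \emph{A generalization of the Lindeberg principle}, Ann. Probab. 34 (2006).

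\bibitem[CCK15]{CCK} V. Chernozhukov, D. Chetverikov and K. Kato, \emph{Comparison and anti-concentration bounds for maxima of Gaussian random vectors}, Probab. Theory Related Fields 162 (2015).

\bibitem[CEX23]{CEX} G. Cipolloni, L. Erd\H os and Y. Xu, \emph{Universality of extremal eigenvalues of large random matrices}, arXiv:2312.08325.

\bibitem[FS10]{FS} O. Feldheim and S. Sodin, \emph{A universality result for the smallest eigenvalues of certain sample covariance matrices}, Geom. Funct. Anal. 20 (2010).

\bibitem[FR09]{FR} P. J. Forrester and E. M. Rains, \emph{Matrix averages relating to Ginibre ensembles}, J. Phys. A 42 (2009).

\bibitem[FG23]{FG} Q. Fran\c cois and D. Garc\'ia-Zelada, \emph{Asymptotic analysis of the characteristic polynomial for the Elliptic Ginibre Ensemble}, arXiv:2306.16720.

\bibitem[FHH26]{FHH} Q. Fran\c cois, J. Heiny and X. Hu, \emph{Characteristic polynomial of self-normalized random matrices}, arXiv:2608.28169.

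\bibitem[Han26]{Han} Y. Han, \emph{Large deviations of the spectral radius of iid subgaussian random matrices}, arXiv:2610.05498.

\bibitem[HL26]{HL} J. Heiny and M. Louvaris, \emph{Spectrum of non-Hermitian self-normalized random matrices with heavy tails}, arXiv:2611.17064.

\bibitem[KY17]{KY} A. Knowles and J. Yin, \emph{Anisotropic local laws for random matrices}, Probab. Theory Related Fields 169 (2017).

\bibitem[Kri09]{Kri} M. Krishnapur, \emph{From random matrices to random analytic functions}, Ann. Probab. 37 (2009).

\bibitem[PV05]{PV} Y. Peres and B. Vir\'ag, \emph{Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process}, Acta Math. 194 (2005).

\bibitem[Res07]{Resnick} S. I. Resnick, \emph{Heavy-Tail Phenomena: Probabilistic and Statistical Modeling}, Springer, 2007.

\bibitem[Rid03]{Rider} B. Rider, \emph{A limit theorem at the edge of a non-Hermitian random matrix ensemble}, J. Phys. A 36 (2003).

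\bibitem[RS14]{RS} B. Rider and C. D. Sinclair, \emph{Extremal laws for the real Ginibre ensemble}, Ann. Appl. Probab. 24 (2014).

\bibitem[Sos04]{Sos} A. Soshnikov, \emph{Poisson statistics for the largest eigenvalues of Wigner random matrices with heavy tails}, Electron. Commun. Probab. 9 (2004).

\bibitem[Tao13]{Tao} T. Tao, \emph{Outliers in the spectrum of iid matrices with bounded rank perturbations}, Probab. Theory Related Fields 155 (2013).

\bibitem[TV10]{TV10} T. Tao and V. Vu, \emph{Random matrices: universality of ESDs and the circular law}, with an appendix by M. Krishnapur, Ann. Probab. 38 (2010).

\bibitem[TV15]{TV15} T. Tao and V. Vu, \emph{Random matrices: universality of local spectral statistics of non-Hermitian matrices}, Ann. Probab. 43 (2015).

\end{thebibliography}

\end{document}
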